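# Randomised positional ω-regular languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** A player who may toss coins can sometimes do without memory: to see two colours infinitely often, it is enough to wander at random inside the winning region. We determine exactly when this is possible, for every ω-regular objective. Three conditions on words characterise the objectives for which memoryless randomised strategies suffice to win almost surely in all finite stochastic games. Given a deterministic parity automaton, the property is decidable in polynomial time. The same holds relative to any chromatic memory, and deciding whether $k$ states of such memory suffice for randomised strategies is NP-complete. Over countable games, randomised positionality collapses to ordinary positionality.

## 1 Introduction

### 1.1 Context: memory and randomness in infinite duration games

In a game on a graph, Eve and Adam move a token along coloured edges, and Eve wants the sequence of colours to lie in an objective $W$. In reactive synthesis her strategy is the controller to be built, so one wants to know what resources it needs. The two classical resources are memory and randomness.

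**Positional strategies.** For pure strategies the ω-regular case is understood. Casares and Ohlmann [CO26] described the automata recognising positional objectives, and proved that positionality is decidable in polynomial time. Colcombet and Idir [CI25] then characterised these objectives by three conditions on words. The number of memory states needed by pure strategies is also computable [CO25].

**Trading memory for randomness.** Chatterjee, de Alfaro and Henzinger [CdAH04] showed that randomisation can replace memory, in particular for upward-closed Muller objectives. After further work by Chatterjee [Cha07], Horn [Hor09] computed the memory that randomised strategies need for every Muller objective.

This does not settle the ω-regular case. A reduction to a Muller objective takes a product with an automaton, and the automaton is itself memory. As far as we know, it was open whether one can decide if an ω-regular objective admits memoryless randomised strategies.

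### 1.2 Contributions and organisation

Our main result, Theorem 3.1, characterises the chromatic memories that suffice for randomised strategies, for any ω-regular objective. We obtain the following.

1. **Decidability in polynomial time.** We can decide in polynomial time whether a given memory, possibly trivial, suffices. Deciding whether some memory with $k$ states suffices is NP-complete (Theorem 3.2).
2. **A lift from three games.** It is enough to test three shapes of games, without random vertices, in which Eve has a choice at only one vertex.
3. **Optimal play and concurrent games.** For prefix-independent objectives the same strategies maximise the probability of winning. They also replace finite-memory strategies in concurrent games (Corollaries 3.3 and 3.4).
4. **No gain in infinite games.** Over countable games, randomised positional objectives are exactly the positional ones (Theorem 3.5).

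Our memories are chromatic: they read colours and are updated deterministically. Horn also treats more general memories for Muller objectives. We do not obtain the ω-regular counterpart of that part of his theorem.

**Technical tools.** We remove memory one vertex at a time, an idea that goes back to [GZ05, Kop08]. Two copies of a vertex are now replaced by one of them *or by a coin toss between them*. The choice is guided by a decomposition of the automaton which combines alternating cycles [CCFL24] with safe languages [AK22]. It is close to signature automata [CO26] and layered automata [CLW26]. Green's relations connect it to the conditions on words, whose form follows [CI25].

**Organisation of the paper.** Section 3 states the results. Section 4 proves that the conditions are necessary, and Section 5 that they are sufficient. Section 6 gives the algorithm and the corollaries, and Section 7 treats infinite games.

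## 2 Preliminaries

### 2.1 Games and strategies

**Games.** Fix a finite alphabet $\Sigma$ and an ω-regular objective $W\subseteq\Sigma^\omega$. A *game* is a graph with an initial vertex and edges labelled in $\Sigma\cup\{\varepsilon\}$. It has no dead-ends and no infinite path of $\varepsilon$-edges. Each vertex belongs to Eve, belongs to Adam, or is random. A random vertex carries a distribution with full support on its outgoing edges.

Games are finite, except in Theorem 3.5. An edge labelled by a finite word abbreviates a path, and one labelled by an ultimately periodic word abbreviates a lasso.

A *strategy* maps each finite path ending in a vertex of its player to a distribution on the outgoing edges. A strategy of Eve is *almost-surely winning* if, against every strategy of Adam, the label of the play is in $W$ with probability 1.

**Memory.** A *memory* $\mathcal M$ is a complete deterministic finite automaton over $\Sigma$ without an acceptance condition. We write $\mathcal M(x)$ for its state after reading $x$. An *$\mathcal M$-strategy* is one whose distribution depends only on the current vertex and on $\mathcal M(x)$, where $x$ labels the path so far.

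We say that $\mathcal M$ *suffices* in a class of games if Eve has an almost-surely winning $\mathcal M$-strategy whenever she has an almost-surely winning strategy. The objective is *randomised positional* if the one-state memory suffices in all finite games.

### 2.2 Automata and semigroups

**Automata.** Let $\mathcal A$ be a complete deterministic parity automaton for $W$, with priorities on transitions and all states reachable. A run accepts if the least priority seen infinitely often is even. After taking a product, we assume that each state of $\mathcal A$ determines the state of $\mathcal M$.

We write $q\cdot u$ for the state reached from $q$ on $u$, and $L(q)$ for the language accepted from $q$. The *residual* of $x$ is $x^{-1}W=\{\alpha\mid x\alpha\in W\}$. We write $q\sim q'$ if $q$ and $q'$ have the same language and the same memory state. This is a congruence.

A *cycle* is a nonempty strongly connected set of transitions. It is *accepting* or *rejecting* according to its least priority.

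A *system* is a game without vertices of Eve. It is *winning* if $W$ holds almost surely against every strategy of Adam. An *end component* of a system is a nonempty strongly connected set of edges that contains every edge leaving its random vertices. We use two standard facts.

**Fact 2.1** ([CJH04, Zie04]). *In a finite game with a parity objective, Eve has a pure positional strategy that is optimal from every vertex.*

**Fact 2.2** ([dA97]). *A system $H$ is winning if and only if $H\times\mathcal A$ has no reachable end component with an odd least priority. By choosing uniformly among the edges of an end component, Adam stays in it and almost surely takes each of its edges infinitely often.*

**Semigroups.** For a word $u$, let $h(u)$ record, for each state $q$, the state $q\cdot u$ and the set of transitions used on the way. Then $S=h(\Sigma^+)$ is a finite semigroup. Acceptance of $u_1u_2\cdots$ from a state depends only on the values $h(u_i)$, so we use elements of $S$ as if they were words. Fix $\pi\ge2$ such that $s^\pi$ is idempotent for every $s\in S$.

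For a subsemigroup $T$, put $T^1=T\cup\{1\}$, where $1=h(\varepsilon)$. An element $s$ is *below* $t$ if $s\in T^1tT^1$. Two elements are *$\mathcal J$-equivalent* if each is below the other. The *$\mathcal R$-class* of $s$ is $\{r\mid rT^1=sT^1\}$. We use the following facts, valid in every finite semigroup [Pin].

- **(G1)** If $st$ is $\mathcal J$-equivalent to $s$, it is in the $\mathcal R$-class of $s$.
- **(G2)** Two $\mathcal J$-equivalent idempotents can be written $st$ and $ts$.
- **(G3)** If $e$ is idempotent and $ese$ is $\mathcal J$-equivalent to $e$, then $(ese)^\pi=e$.

## 3 Randomised positionality: statement of the results

### 3.1 The characterisation

A nonempty word $u$ is *neutral after $x$* if $\mathcal M(xu)=\mathcal M(x)$ and $(xu)^{-1}W=x^{-1}W$. Consider the following conditions.

- **(A)** If $\mathcal M(x)=\mathcal M(x')$, then $x^{-1}W$ and $x'^{-1}W$ are comparable for inclusion.
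- **(B)** If $\mathcal M(xu)=\mathcal M(x)$ and $x^{-1}W\subsetneq(xu)^{-1}W$, then $xu^\omega\in W$.
- **(C)** If $u,v,w$ are neutral after $x$ and $xw^\omega\in W$, then
$$x(u\,vw^\pi)^\omega\in W\quad\Longrightarrow\quad xu^\omega\in W\ \text{ or }\ x(vw^\pi)^\omega\in W.$$

Conditions (A) and (B) are the usual total order and progress consistency of residuals [BFRV23, CO26]. Pure strategies also require that two losing loops never combine into a winning one [CI25]. Condition (C) asks for this only when one of the two loops ends with a high power of a winning loop.

**Theorem 3.1.** *For an ω-regular objective $W$ and a memory $\mathcal M$, the following are equivalent.*

1. *$\mathcal M$ suffices in all finite games.*
2. *$\mathcal M$ suffices in the finite games without random vertices in which Eve has a choice at only one vertex.*
3. *Conditions (A), (B) and (C) hold.*
4. *Conditions (A) and (B) hold, and the root cells of $\mathcal A$ are tame.*

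Item 4 is a structural property of the automaton, defined in Section 5.1. Informally, it says that randomness replaces memory only in parts of the automaton whose rejecting cycles contain no accepting cycle. The theorem also shows that item 3 does not depend on the choice of $\mathcal A$ or $\pi$.

**Examples.** Let $\mathcal M$ be trivial. Write $\mathrm{Inf}(u)$ and $\mathrm{Fin}(u)$ for the words with infinitely and finitely many occurrences of the factor $u$.

- For a Muller objective, (C) says that the union of two losing sets of colours is losing whenever one of them contains a winning set. This is the one-state case of Horn's theorem.
- The objective $\mathrm{Inf}(0)\cup(\mathrm{Fin}(1)\cap\mathrm{Inf}(22)\cap\mathrm{Inf}(3))$ is neither Muller nor positional, but it satisfies (C). Indeed, if $u$ and $vw^\pi$ lose and $w$ wins, then none of these words contains 0, and $v$ contains 1.
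- The objective $(\mathrm{Inf}(0)\cap\mathrm{Inf}(1))\cup(\mathrm{Fin}(0)\cap\mathrm{Fin}(1))$ violates (C) with $u=0$, $v=1$ and $w=2$. It is a union of two prefix-independent randomised positional objectives. When Eve plays alone, she wins it whenever possible by reaching a suitable strongly connected subgraph and walking randomly there. So both closure under union and the 1-to-2-player lift of [CO26] fail for randomised strategies.

### 3.2 Main consequences

**Theorem 3.2.** *Given a deterministic parity automaton for $W$ and a memory $\mathcal M$, one can decide in polynomial time whether $\mathcal M$ suffices in all finite games. Given the automaton and $k$, deciding whether some memory with at most $k$ states suffices is NP-complete.*

**Corollary 3.3.** *If $W$ is prefix-independent and $\mathcal M$ suffices in all finite games, then in every finite game some $\mathcal M$-strategy maximises the probability of $W$ that Eve can guarantee.*

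In a *concurrent game*, the players choose actions simultaneously, and the pair of actions determines a distribution on letter-labelled edges. Past actions are public.

**Corollary 3.4.** *Suppose that $\mathcal M$ suffices in all finite games. If Eve wins a finite concurrent game almost surely with randomised actions and a finite, deterministically updated memory, then she does so with an $\mathcal M$-strategy.*

**Theorem 3.5.** *The one-state memory suffices for an ω-regular objective $W$ in all countable games without random vertices if and only if $W$ is positional.*

## 4 Warm-up: three games in which randomness does not help

The implication (1)⇒(2) of Theorem 3.1 is trivial. We prove (2)⇒(3). In each game below, $\mathcal M$ is in the same state at every visit to the vertex where Eve chooses. An $\mathcal M$-strategy is therefore a single distribution.

**Suppose that (A) fails.** Choose ultimately periodic words $\alpha\in x^{-1}W\setminus x'^{-1}W$ and $\alpha'\in x'^{-1}W\setminus x^{-1}W$. Adam chooses between $x$ and $x'$, and then Eve chooses between $\alpha$ and $\alpha'$. She wins by remembering his choice. Every $\mathcal M$-strategy loses with positive probability after one of his choices.

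**Suppose that (B) fails.** Choose an ultimately periodic $\alpha\in(xu)^{-1}W\setminus x^{-1}W$. After $x$, Eve is at a vertex with a loop $u$ and an exit $\alpha$. She wins by producing $xu\alpha$. An $\mathcal M$-strategy produces either $x\alpha$ with positive probability or $xu^\omega$ with probability 1. Both words lose.

**Suppose that (C) fails.** After $x$, Eve is at a vertex with a loop $vw^\pi$ and an $\varepsilon$-edge to a vertex of Adam. From there Adam returns by $u$ or by $w^\pi$.

Eve wins as follows. She keeps sending the token to Adam until he plays $u$, then takes her loop once, and starts again. All blocks preserve the residual $x^{-1}W$. The play either ends in $w^\omega$, or is eventually a product of blocks $uv(w^\pi)^n$ with $n\ge1$. These blocks have the same $h$-value as $uvw^\pi$. She wins in both cases.

Now consider an $\mathcal M$-strategy. If it never takes the loop, Adam produces $xu^\omega\notin W$. Otherwise Adam always plays $w^\pi$. Almost surely the play is then eventually a product of blocks $v(w^\pi)^n$ with $n\geq1$, and it loses because $x(vw^\pi)^\omega\notin W$. ∎

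## 5 Obtaining the characterisation

### 5.1 Cells and tameness

The *children* of a cycle $C$ are the maximal cycles inside $C$ whose acceptance is opposite to that of $C$. If two cycles with the same acceptance share a state, their union has that acceptance too. Hence children have disjoint sets of states, and every opposite cycle inside $C$ lies in exactly one child.

**Definition 5.1.** A *cell* $(C,K)$ consists of a cycle $C$ and a nonempty set $K$ of $\sim$-equivalent states of $C$, with the following property. A word that labels a path in $C$ from some state of $K$ to $K$ does so from every state of $K$. The *semigroup $T$* of the cell consists of the $h$-values of the nonempty such words.

Let $\rho$ be the common language of the states of $K$. An element $s\in T$ is *winning* if $s^\omega\in\rho$, and *losing* otherwise. Powers of $s$ have the same status as $s$. Since elements of $T$ preserve $\rho$, the *conjugates* $st$ and $ts$ have the same status.

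If $s$ labels a loop at a state of $K$, it is winning exactly when the cycle it traverses is accepting. We say that $s$ *opposes* $C$ if it is winning and $C$ is rejecting, or losing and $C$ is accepting. In $T$, condition (C) gives:

> **(C$_T$)** If $c$ is a winning idempotent, $v=vc$, and $u,v$ are losing, then $uv$ is losing.

**Root cells.** Consider a $\sim$-class that some nonempty word maps into itself. Choose a state $q$ of the class that is reachable back from every state of the class reachable from $q$. Let $C$ be the strongly connected component of $q$, and let $K$ be the part of the class lying in $C$.

Then $(C,K)$ is a cell, and its semigroup consists of all elements that map the class into itself. We fix one such *root cell* for each class.

**Subcells.** Let $K^\circ$ be the set of states of $K$ that lie in a child of $C$. For $p\in K^\circ$ lying in the child $D$, define
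$$F(p)=\{t\in T^1\mid \text{the run on }t\text{ from }p\text{ stays in }D\},\qquad [p]=\{q\in K\cap D\mid F(q)=F(p)\}.$$
For $F\subseteq T^1$, put $s^{-1}F=\{t\in T^1\mid st\in F\}$. The set $s^{-1}F(p)$ equals $F(p\cdot s)$ if $s\in F(p)$, and is empty otherwise. It follows that $(D,[p])$ is a cell, with semigroup
$$\{s\in T\mid s^{-1}F(p)=F(p)\}.$$

**Definition 5.2.** By induction on $C$, a cell $(C,K)$ is *tame* if one of the following holds.

- **(T1)** $C$ is accepting, and no child contains an accepting cycle through a state of $K$.
- **(T2)** $C$ is accepting, and there are a child $D$ and $p\in K\cap D$ such that $[p]=K\cap D$, the cell $(D,[p])$ is tame, and $F(q)\subseteq F(p)$ for all $q\in K^\circ$.
- **(T3)** $C$ is rejecting, and for each $p\in K^\circ$ there is $p'\in K^\circ$, lying in an ordered child, with $F(p)\subseteq F(p')$.

Here a child $D$ is *ordered* if:

- (i) the sets $F(q)$, for $q\in K\cap D$, form a chain;
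- (ii) every $s\in T$ such that $F(q)\subsetneq s^{-1}F(q)$ for some $q\in K\cap D$ is winning;
- (iii) the cells $(D,[q])$, for $q\in K\cap D$, are tame.

Coin tosses will be used only in case (T1).

### 5.2 From the conditions on words to tame cells

We prove (3)⇒(4). Fix a cell $(C,K)$ with semigroup $T$. Green's relations are taken in $T$.

Call an idempotent $e$ *extremal* if it opposes $C$ and no element strictly below it does. Below every element opposing $C$ there is an extremal idempotent: take a minimal idempotent below it that opposes $C$. For $r$ in the $\mathcal R$-class $R$ of $e$, put
$$F(r)=\{t\in T^1\mid rt\in R\}.$$
By (G1), if $t\notin F(r)$, then $rt$ is strictly below $e$.

**Lemma 5.3.** *If $e$ is extremal, some child $D$ satisfies $\{F(q)\mid q\in K\cap D\}=\{F(r)\mid r\in R\}$.*

*Proof.* Consider the graph on $K\times R$ with an edge $(q,r)\xrightarrow{s}(q\cdot s,rs)$ whenever $s\in T$ and $rs\in R$. Let $Z$ be a bottom strongly connected component. Every $r\in R$ occurs in $Z$. In particular, $Z$ has a node $(q_0,e)$, with an outgoing edge labelled $e$.

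Let $s$ label a closed walk at $(q_0,e)$ through all edges of $Z$. Then $es=e$, and $e$ is a factor of $s$. So $s^\pi$ is $\mathcal J$-equivalent to $e$, and $s$ opposes $C$ by (G2). The transitions used by this walk therefore lie in one child $D$. Thus $F(r)\subseteq F(q)$ for every $(q,r)\in Z$.

Conversely, let $(q,r)\in Z$ and $t\in F(q)$. A walk from $(q_0,e)$ to $(q,r)$ that starts with the edge labelled $e$ has label $r$. Extend $rt$ to a loop $rtt'$ at $q_0$ that traverses exactly $D$. This element opposes $C$, so it is not strictly below $e$. Hence $t\in F(r)$, and $F(q)=F(r)$.

Finally, every state of $K\cap D$ is $q_0\cdot t$ for some $t\in F(q_0)=F(e)$. It therefore occurs in $Z$. ∎

**Proposition 5.4.** *If (C) holds, every cell is tame.*

*Proof.* We use induction on $C$, so all subcells are tame.

**Case 1: $C$ is rejecting.** Let $p\in K^\circ$. Consider the semigroup of loops at $p$ inside its child, and choose an idempotent $g$ in its minimal ideal. The loop $g$ traverses the whole child, so it is winning. Let $e=ygy'$ be an extremal idempotent below $g$, and let $R$ be its $\mathcal R$-class.

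The element $r_0=eyg$ lies in $R$, since $r_0y'=e$. Every $t\in F(p)$ extends to a loop $tt'$ at $p$ inside the child. By (G1) in the semigroup of loops, $gtt'$ can be extended back to $g$. Hence $F(p)\subseteq F(r_0)$.

By Lemma 5.3, it remains to prove (i) and (ii) for the sets $F(r)$, $r\in R$. We use two observations.

- Every $r\in R$ satisfies $er=r$, and $rc=r$ for some winning idempotent $c$. For the latter, write $rz=e$ and take $c=zr$.
- If $u^2$ has a factor $rt$ with $r\in R$ and $t\notin F(r)$, then $u^2$ is strictly below $e$. So $u$ is losing.

For (i), suppose that $s\in F(r)\setminus F(r')$ and $s'\in F(r')\setminus F(r)$. Choose $z,z'$ with $rsz=r's'z'=e$, and put
$$u=szr',\qquad v=s'z'r.$$
The square $u^2$ contains $r's$, and $v^2$ contains $rs'$. So $u$ and $v$ are losing. But $uv=szr$ is conjugate to $e$, hence winning. Since $v$ ends with $r$, we have $v=vc$ for a winning idempotent $c$. This contradicts (C$_T$).

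For (ii), suppose that $u$ is losing and $F(r)\subsetneq u^{-1}F(r)$. Take $s\in u^{-1}F(r)\setminus F(r)$ and $z$ with $rusz=e$. The element $v=szr$ is losing, because $v^2$ contains $rs$. Again $v=vc$ for a winning idempotent $c$, and $uv$ is conjugate to $e$. This contradicts (C$_T$).

Thus (T3) holds.

**Case 2: $C$ is accepting.** Suppose that (T1) fails. Then a winning idempotent $c$ labels a loop inside some child. Appending a loop through the whole child gives a losing element below $c$. So there is an extremal idempotent $e_0=ycy'$.

Put $e=cy'e_0yc$. This is an idempotent, it is $\mathcal J$-equivalent to $e_0$, and so it is extremal too. Moreover $e=ec$. Let $R$ be its $\mathcal R$-class. We establish four facts.

(a) *If $u$ is losing, then $eue\in R$.* By (C$_T$), $ue$ is losing. So $(ue)^2$ is not strictly below $e$, and (G1) applies.

(b) *Every factor $s$ of a losing element lies in $F(e)$.* If $zsz'$ is losing, so is $sz'z$. By (a), $esz'ze\in R$, whence $es\in R$.

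(c) *If $r\in R$, then $re\in R$.* Write $rz=e$. The conjugate $zr$ is losing, so $ezre\in R$ by (a). Thus $re$ is not strictly below $e$.

(d) *$F(e)$ is closed under products.* Let $s,t\in F(e)\cap T$. By (c) and (G3), $(ese)^\pi=e$. Hence $ese$ and its conjugate $es$ are losing. Likewise $te$ is losing. As $te=tec$, condition (C$_T$) shows that $este$ is losing. So $est\in R$.

Let $q\in K^\circ$. Each element of $F(q)$ extends to a loop through the whole child of $q$, and this loop is losing. So $F(q)\subseteq F(e)$ by (b).

Each $r\in R$ has the form $es$ with $s\in F(e)$, so $F(r)\supseteq F(e)$ by (d). The child $D$ given by Lemma 5.3 therefore satisfies $F(q)=F(e)$ for all $q\in K\cap D$. Thus (T2) holds. ∎

### 5.3 From tame cells to strategies

We prove (4)⇒(1). The main step merges two vertices $a,b$ of a winning system. We first treat an abstract version, which retains only what happens between consecutive visits to $\{a,b\}$.

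#### Lotteries and schemes

Fix a residual $\rho$. A *lottery* is a nonempty subset of $S\times\{a,b\}$. The two components of a pair are its *label* and its *target*. A *family* over a nonempty set $N\subseteq\{a,b\}$ gives, for each $i\in N$, a set $\mathcal X_i$ of lotteries that is closed under union and possibly empty.

A *scheme* is a finite strongly connected graph with at least one edge, whose edges are labelled in $S$. We use two kinds.

- In a *faithful scheme*, each node has a name $i\in N$. The pairs (label, name of the endpoint) of its outgoing edges form a lottery of $\mathcal X_i$.
- In an *$O$-scheme*, where $\emptyset\ne O\subseteq N$, each node is assigned one lottery of $\mathcal X_i$ for every $i\in O$. The labels of its outgoing edges are exactly the labels occurring in these lotteries.

Faithful schemes will describe the system before the merge. The $O$-schemes will describe it when a random member of $O$ is played at every visit.

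A scheme is *losing* if every closed walk through all its edges has a label $s$ with $s^\omega\notin\rho$.

Suppose that the labels of a scheme $\Gamma$ lie in the semigroup of a cell $(C,K)$ with language $\rho$. A *lift* of $\Gamma$ is a bottom strongly connected component of $\Gamma\times K$. It is a scheme of the same kind, and it projects onto all edges of $\Gamma$. The transitions it uses form a cycle inside $C$. The lift is losing exactly when this cycle is rejecting, and this is the case whenever $\Gamma$ is losing.

**Lemma 5.5.** *Let $\Phi$ be $\rho$ or a set $F(q)$. Suppose that every label $s$ of a losing scheme satisfies $s^{-1}\Phi\supseteq\Phi$. Suppose also that every product $t$ of labels with $t^{-1}\Phi\supsetneq\Phi$ satisfies $t^\omega\in\rho$. Then every label satisfies $s^{-1}\Phi=\Phi$.*

*Proof.* Otherwise, take a closed walk through all edges that ends with an edge for which the inclusion is strict. By monotonicity its label $t$ satisfies $t^{-1}\Phi\supsetneq\Phi$. So the scheme is not losing. ∎

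**Lemma 5.6.** *Let $(C,K)$ be a tame cell with language $\rho$ and semigroup $T$. Consider a family over $N$ whose lotteries are contained in $T\times N$. If no faithful scheme is losing, then there is a nonempty $O\subseteq N$ such that no $O$-scheme is losing.*

*Proof.* We use induction on $C$. If some $\mathcal X_i$ is empty, take $O=\{i\}$, for which there are no schemes. Assume that none is empty.

**Case (T1).** Take $O=N$, and suppose that there is a losing $N$-scheme. Replace it by a lift. Its cycle is rejecting, so it lies in a child $D$.

Let $X_{n,i}$ be the lottery assigned to the node $n$ and to $i\in N$. Form the graph with an edge $(n,i)\xrightarrow{s}(n',j)$ whenever $n\xrightarrow{s}n'$ and $(s,j)\in X_{n,i}$. A bottom component of this graph is a faithful scheme. Its nodes carry states of $K$, and its transitions form a cycle in $D$ that meets $K$. By (T1) this cycle is rejecting. So the faithful scheme is losing, a contradiction.

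**Case (T2).** A lift of a losing scheme lies in a child. All its labels therefore belong to $F(p)\cap T$. Since $[p]=K\cap D$, this set is the semigroup of $(D,[p])$.

Keep only the lotteries whose labels all lie in this semigroup. No losing $O$-scheme is lost, and no faithful scheme is created. Apply the induction hypothesis to $(D,[p])$.

**Case (T3).** Form the graph on $N$ with an edge $i\xrightarrow{s}j$ whenever $(s,j)$ occurs in a lottery of $\mathcal X_i$. By closure under union, a bottom component $N_0$ is a faithful scheme.

A lift of it is not losing, so its cycle lies in a child. Choose a node $(i_0,p)$ of the lift. Every walk from $i_0$ has its label in $F(p)$. Choose $p'$ in an ordered child $D$ with $F(p)\subseteq F(p')$.

For $i\in N_0$, let $\Phi_i$ be the least of the sets $s^{-1}F(p')$, where $s$ labels a possibly empty walk from $i_0$ to $i$. It exists by (i). Let $\Phi=F(q)$, with $q\in K\cap D$, be the least of the $\Phi_i$, and put $N'=\{i\in N_0\mid\Phi_i=\Phi\}$. If $i\in N'$ and $(s,j)$ occurs in a lottery of $\mathcal X_i$, then
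$$s^{-1}\Phi\supseteq\Phi_j\supseteq\Phi.$$
In particular, $s^{-1}\Phi=\Phi$ implies $j\in N'$.

For $i\in N'$, keep only the lotteries all of whose labels satisfy $s^{-1}\Phi=\Phi$. This gives a family over $N'$ for the tame cell $(D,[q])$. By (ii) and Lemma 5.5, every losing $O$-scheme with $O\subseteq N'$ is a scheme of this smaller family. The induction hypothesis concludes. ∎

#### Merging two vertices

A system is *typed* if each vertex carries a memory state, equal to $\mathcal M(x)$ for the label $x$ of every path to it from the initial vertex.

Let $a,b$ be random vertices and let $\emptyset\ne O\subseteq\{a,b\}$. The system $H_O$ is obtained from $H$ by replacing $a$ and $b$ with one random vertex $o$. Its outgoing edges are those of the members of $O$, with the uniform distribution. Edges into $a$ or $b$ are redirected to $o$. If $a$ or $b$ was initial, then $o$ is initial.

**Lemma 5.7.** *Assume item 4 of Theorem 3.1. Let $H$ be a winning typed system. Let $a,b$ be distinct reachable random vertices with the same memory state $m$, such that no nonempty $\varepsilon$-path leads from $\{a,b\}$ to $\{a,b\}$. Then some $H_O$ is winning.*

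*Proof.* For $i\in\{a,b\}$, let $\rho_i$ be the least residual of a word labelling a path from the initial vertex to $i$. It exists by (A). Let $\rho$ be the smaller of $\rho_a$ and $\rho_b$, and put $N=\{i\mid\rho_i=\rho\}$. Since $H$ is winning:

> (∗) From every $i\in N$, the label of the play lies in $\rho$ almost surely, whatever Adam does.

A *round* from $i$ is a path from $i$ up to its next visit to $\{a,b\}$. Its *outcome* is the pair $(s,j)$ formed by the $h$-value of its label and its endpoint. For $i\in N$, every outcome satisfies
$$s^{-1}\rho\supseteq\rho_j\supseteq\rho.\tag{1}$$

For $i\in N$, consider the strategies of Adam from $i$ that almost surely complete a round. Each defines a lottery, namely the set of outcomes that have positive probability. Let $\mathcal X_i$ be the set of these lotteries. It is closed under union, since Adam can mix two strategies.

*Choosing $O$.* Let $\mathcal X'$ consist of the lotteries all of whose labels satisfy $s^{-1}\rho=\rho$. By (1), their targets lie in $N$. By (1), (B) and Lemma 5.5, every losing $O$-scheme of $\mathcal X$ is a scheme of $\mathcal X'$. If $\mathcal X'$ has no lotteries, take $O=N$. Otherwise its labels lie in the semigroup of the root cell with language $\rho$ and memory state $m$.

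No faithful scheme of $\mathcal X'$ is losing. Suppose that one is, and take a lift. Adam can follow the lift in $H$. At each node he plays a strategy realising its lottery, and then selects uniformly an edge that matches the outcome. Almost surely every edge of the lift is taken infinitely often. The resulting word is then rejected from a state with language $\rho$, contrary to (∗).

Lemma 5.6 now gives $O\subseteq N$ such that no $O$-scheme of $\mathcal X$ is losing.

*The system $H_O$ is winning.* Every reachable vertex $(o,q)$ of $H_O\times\mathcal A$ satisfies $L(q)\supseteq\rho$. This holds at the first visit to $o$ by the definition of $\rho$, and is preserved by (1). Suppose that $H_O\times\mathcal A$ has a reachable end component $E$ with an odd least priority.

If $E$ avoids $o$, consider a path to $E$. It must visit $o$, since $H$ is winning. After its last visit $(o,q)$, it continues as a path of $H$ from some $i\in O$. From $i$, Adam thus obtains a word outside $L(q)\supseteq\rho$ with positive probability. This contradicts (∗).

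If $E$ meets $o$, take as nodes the states $q$ with $(o,q)$ in $E$. For each such $q$ and each $i\in O$, Adam's uniform strategy in $E$ defines a lottery of $\mathcal X_i$. Add an edge $q\xrightarrow{s}q\cdot s$ for each label $s$ of these lotteries.

This is an $O$-scheme, and it uses exactly the transitions of $\mathcal A$ that occur in $E$. If $s$ labels a closed walk at $q$ through all its edges, then $s^\omega\notin L(q)\supseteq\rho$. So the scheme is losing, a contradiction. Fact 2.2 concludes. ∎

*Proof of (4)⇒(1).* Suppose that Eve wins a finite game $G$ almost surely. By Fact 2.1 she does so with a pure positional strategy in $G\times\mathcal A$. Fix it, and regard her vertices as random vertices with one edge each. This gives a winning typed system that projects onto $G$.

Whenever two reachable vertices project to the same vertex of Eve and have the same memory state, merge them by Lemma 5.7. Its hypothesis on $\varepsilon$-paths holds because $G$ has no $\varepsilon$-cycle. Each merge reduces the number of vertices, so the process stops.

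At the end, each pair consisting of a vertex of Eve and a memory state has at most one reachable copy. Projecting the distribution of that copy to $G$ defines an $\mathcal M$-strategy, with arbitrary choices where there is no copy.

The edges leaving vertices of Adam and original random vertices are still in bijection with those in $G$. Hence every strategy of Adam in $G$ lifts to the final system, with the same distribution of labels. The $\mathcal M$-strategy is therefore almost-surely winning. ∎

This completes the proof of Theorem 3.1.

## 6 The decision procedure and further consequences

*Proof of Theorem 3.2.* We check item 4. Inclusions $L(q)\subseteq L(q')$ are decidable in polynomial time [CDK93]. This gives $\sim$, the root cells and condition (A).

If $u$ violates (B), so does $u^\pi$. Thus (B) fails exactly when there are states $q,q'$ with the same memory state such that:

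- $L(q)\subsetneq L(q')$;
- some word leads from $q$ to $q'$ and labels a rejecting loop at $q'$.

This is a reachability question in the product of two copies of $\mathcal A$, recording the least priority of the second copy.

The children of a cycle $C$ are computed as follows. For each priority $y$ of the opposite parity, delete the transitions of $C$ with priority below $y$. Collect the strongly connected components that contain priority $y$, and keep the maximal cycles collected.

An inclusion $F(p)\subseteq F(p')$ fails exactly when some word leads from $p$ to $K$ inside the child of $p$, while its run from $p'$ leaves the child of $p'$. This is again reachability in a product. Condition (ii) is checked like (B), using the sets $F(q)$ and paths inside $D$. The remaining requirements of Definition 5.2 are direct graph tests or recursive calls.

The least priority increases from a cycle to its children. Cells at the same depth have disjoint sets $K$. So the number of cells is at most the number of states times the number of priorities, and the algorithm is polynomial.

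For the second statement, the given automaton is itself a sufficient memory by Fact 2.1. A smallest sufficient memory can therefore be guessed and checked in polynomial time.

For hardness, take a closed objective. Then $xu^\omega\in W$ whenever all residuals $(xu^n)^{-1}W$ are nonempty, so (B) and (C) hold automatically. Bouyer, Fijalkow, Randour and Vandenhove [BFRV23] show that, for closed ω-regular objectives, (A) characterises the memories sufficient for pure strategies. They also show that deciding whether one with $k$ states exists is NP-complete. ∎

*Proof of Corollary 3.3.* Assume $W\ne\emptyset$, and let $\mathrm{val}$ be the value function of a finite game $G$. By prefix-independence, the value of a vertex of $G\times\mathcal A$ does not depend on the state of $\mathcal A$.

Form $G'$ by deleting the edges of Eve that decrease the value, and replacing each vertex of value 0 with a lasso labelled by a word of $W$.

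The optimal strategy given by Fact 2.1 uses no deleted edge. Under it, no vertex of positive value lies in an end component with an odd least priority. So it wins $G'$ almost surely, and some $\mathcal M$-strategy does too.

Play this $\mathcal M$-strategy in $G$. Up to the first vertex of value 0, $\mathrm{val}$ is a submartingale with values in $[0,1]$. The probability of never meeting such a vertex is therefore at least the initial value. Almost all plays that never meet one satisfy $W$. ∎

*Proof of Corollary 3.4.* Take the product of the concurrent game with Eve's memory and with $\mathcal M$. Model each step by three vertices:

1. a random entry vertex with a single $\varepsilon$-edge;
2. a vertex at which Adam picks his action;
3. a random vertex that draws Eve's action and the resulting edge.

This is a winning typed system. Apply Lemma 5.7 repeatedly to entry vertices with the same game state and the same state of $\mathcal M$.

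In the final system, each such pair draws one of finitely many distributions on Eve's actions, and Adam sees which one before he moves. Let Eve play the corresponding mixture. Every response of Adam to this $\mathcal M$-strategy is a strategy in the system that ignores the extra information. So she wins almost surely. ∎

## 7 Infinite games

We use the lift of Casares and Ohlmann [CO26, Theorem 3.1]: an ω-regular objective that is positional over finite $\varepsilon$-free games controlled entirely by Eve is positional over all games without random vertices.

*Proof of Theorem 3.5.* Suppose that $W$ is positional. If Eve wins almost surely, Adam has no pure winning strategy. By Borel determinacy Eve has one, and hence she has a positional one.

Conversely, suppose that the one-state memory suffices in countable games without random vertices. Let $G$ be a finite game without random vertices that Eve wins, and let $\Delta$ bound its out-degree.

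Build $G'$ by replacing each vertex $z$ of Eve with the following gadget. Adam chooses $n\ge1$, and then up to $n$ rounds follow. In each round Eve names an edge leaving $z$. Adam either takes that edge or moves to the next round, and in round $n$ he must take it. Eve's vertices record only $z$, $n$ and the round number. All auxiliary edges are labelled $\varepsilon$.

Eve wins $G'$ by naming, in every round, the edge prescribed by her strategy in $G$. So she has an almost-surely winning memoryless strategy $\sigma$ in $G'$.

For each $z$ and $n$, some edge has probability at least $1/\Delta$ under $\sigma$ in at least $n/\Delta$ of the rounds. Choose an edge $e(z)$ that has this property for infinitely many $n$. By picking such an $n$ and waiting, Adam obtains $e(z)$ except with probability at most $(1-1/\Delta)^{n/\Delta}$.

Suppose that some play of $G$ consistent with $z\mapsto e(z)$ is losing. Adam follows this play in $G'$, choosing $n$ at the $t$-th gadget so that he fails there with probability at most $2^{-t-1}$. He produces the losing play with probability at least $1/2$, a contradiction.

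Thus $z\mapsto e(z)$ wins $G$. Adding an initial vertex from which Adam chooses any winning vertex shows that one positional strategy wins from the whole winning region. So $W$ is positional over finite games, and the lift concludes. ∎

## 8 Conclusions

For ω-regular objectives, the difference between pure and randomised positionality lies in one condition. Two losing loops may combine into a winning one, provided that neither ends with a high power of a winning loop. This freedom can be recognised in polynomial time, and it disappears in infinite games.

The main question left open is the least *general* memory of randomised strategies, where updates may read edges or be random themselves. Our merging argument uses the fact that the memory state is determined by the colours, and does not extend directly. We also do not know a characterisation of optimal, rather than almost-sure, randomised play for objectives that are not prefix-independent.
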